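\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1.}]}{\hfill$\blacksquare$\end{trivlist}}

\def\R{\mathbf R}
\def\C{\mathbf C}
\def\Z{\mathbf Z}
\def\RR{\mathcal R}
\def\PP{\mathcal P}
\def\OO{\mathcal O}
\def\e{\varepsilon}
\def\nn{\vskip0.3cm\noindent}

\begin{document}

\title{Real analytic realization of links and multilinks\\ on a given singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A real analytic germ $f:(\R^{n+1},0)\to(\R^k,0)$ has a \emph{weakly isolated singularity} if it is a submersion at the points of $f^{-1}(0)\setminus\{0\}$. Its link is then a submanifold of the sphere. Akbulut and King \cite{AK} determined which submanifolds arise: they are the boundaries of compact submanifolds with trivial normal bundle. In this sense all knots are algebraic. Bode \cite{Bo} has since given a constructive proof for links in the $3$-sphere. If the critical point is isolated, then the link is fibred \cite{Mi}. Such germs were constructed in \cite{Lo,Pe,Ru}, and Benedetti and Shiota \cite{BS} conjectured that they give all fibred links in the $3$-sphere.

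Much less is known when the source is itself singular. Pichon and Seade \cite{PS} studied the germs $f\overline g$ on a normal complex surface singularity. They ended by asking whether a given fibred multilink in a plumbing manifold is the multilink of a holomorphic or real analytic germ on such a singularity. They treated the plumbing multilinks $L_1-L_2$ for which $L_1$ and $L_2$ are also fibred and the singularity is taut, and left open the two cases where one of these hypotheses fails. Later work \cite{NP,NNP} showed that germs $f\overline g$ cannot suffice: there are pairs of knots, each the link of a holomorphic function, which are never realized on the same surface.

This article answers that question. The first step is to extend the theorem of Akbulut and King from $\R^{n+1}$ to every isolated singularity. The singularity is fixed in advance and is not deformed.

\nn{\bf Theorem 1.} {\it Let $(X,0)$ be a real analytic germ with an isolated singularity and link $M$, and let $L\subset M$ be a closed submanifold of codimension $k\geq1$. The following conditions are equivalent:

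{\rm (i)} $L$ bounds a compact submanifold of $M$ with trivial normal bundle;

{\rm (ii)} $L$ is isotopic to the link of an analytic germ $f:(X,0)\to(\R^k,0)$ with a weakly isolated singularity.}

\nn
Now let $X$ be a normal complex surface singularity. A \emph{multilink} in $M$ is an oriented link with a non-zero integer on each component, where $nK=(-n)(-K)$. It can be written as $L=\sum_{n\geq1}nL_n$, with $L_n$ the oriented sublink of multiplicity $n$. We call $L$ \emph{the multilink of} a germ $F:(X,0)\to(\C,0)$ if its support is $F^{-1}(0)\cap M$ and its multiplicities are the degrees of $F/|F|$ on the meridians. It is \emph{fibred} if its complement has a fibration over the circle of the form $(t,z)\mapsto(z/|z|)^nt^m$ in a tubular neighbourhood of each component of multiplicity $n$. Fibred multilinks are null-homologous.

\nn{\bf Theorem 2.} {\it Let $(X,0)$ be a normal complex surface singularity with link $M$.

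{\rm (a)} Let $L=\sum nL_n$ be a null-homologous multilink such that each $[L_n]\in H_1(M;\Z)$ is torsion. Then $L$ is isotopic to the multilink of a real analytic germ on $X$. This covers every fibred link, and every fibred multilink if $b_1(M)=0$.

{\rm (b)} If $b_1(M)>0$, then $M$ contains a fibred multilink which is not the multilink of any real analytic germ, on any normal surface singularity with link $M$.}

\nn
So the question of \cite{PS} has a positive answer for all fibred multilinks in $M$ exactly when $M$ is a rational homology sphere.

For the multilinks of the two open cases we obtain the Milnor fibration as well, with no condition on $M$. By a \emph{plumbing multilink} we mean one given by a negative definite plumbing graph with arrows. Equivalently, its support is the link of a complex curve in $X$, a condition that does not depend on the analytic structure \cite[Theorem 1.1]{NP}. It turns out to be enough to add one term to $f\overline g$.

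\nn{\bf Theorem 3.} {\it Let $(X,0)$ be a normal complex surface singularity and let $L$ be a non-empty fibred plumbing multilink in its link. There are holomorphic germs $f_1,f_2,g_1,g_2:(X,0)\to(\C,0)$ such that
$$F=f_1\overline g_1+f_2\overline g_2$$
has multilink $L$ and an isolated critical value at $0$. If all multiplicities are $\pm1$, then $F$ has an isolated critical point. Moreover, there are holomorphic germs $h_l$, with $0$ as their only common zero, such that $F/|F|$ is a fibration of the multilink $L$ on every small level of $\sum|h_l|^2$.}

\nn
Theorems 1 and 2 concern zero sets and multiplicities. They do not provide a Milnor fibration, and they do not settle the conjecture of Benedetti and Shiota.

The difficulty in Theorem 1 is that smooth functions on the link cannot be approximated by analytic germs. On $\R^{n+1}$ the leading term of a germ is even or odd, and on a singular $X$ each exceptional divisor imposes a similar symmetry. In Section 2 we remove these symmetries by adjoining square roots, a device used by Mostowski \cite{Mo} to separate semialgebraic sets. Returning to $X$ by a norm produces many parallel copies of the submanifold that we want. In Section 3 we attach all the copies of a handle, by a thickening in the spirit of \cite{AK}, and puncture all but one of them. Theorems 1 and 2 follow in Section 4. Section 5, which is independent of the rest, proves Theorem 3.

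\section{Square roots and approximation on the link}

Let $(X,0)\subset(\R^m,0)$ be a real analytic germ with an isolated singularity. This means that $X^*=X\setminus\{0\}$ is a manifold of dimension $n+1\geq2$, along which the jacobian matrix of finitely many equations of $X$ has rank $m-n-1$. Set $\rho=\|x\|^2$ and $M_t=X\cap\{\rho=t\}$. The number $t>0$ is always taken sufficiently small.

Let $\RR$ be the ring of germs at $0$ of functions $a/b$ on $X^*$, where $a$ and $b$ are analytic at $0$ and $b$ has no zero on $X^*$. After multiplication by $\rho b^2>0$, such a function is analytic and vanishes at $0$. It is therefore enough to work in $\RR$. We call $Z\subset X^*$ an \emph{$\RR$-submanifold} if it is a submanifold defined by finitely many elements of $\RR$ whose jacobian has rank $\operatorname{codim}Z$ along $Z$. We use two standard facts.

\nn{\bf (I)} The equations of an $\RR$-submanifold $Z$ generate the ideal of all $a\in\RR$ vanishing on $Z$. Indeed, by coherence, the generators of the ideal quotient by $a$ have no common zero on $X^*$. The sum of their squares is then a unit of $\RR$.

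\nn{\bf (D)} Definable means definable in the polynomially bounded o-minimal structure $\R_{\rm an}$ \cite{DM}. A positive definable function of $t$ is bounded below by a power of $t$. So if a definable condition on $(t,\e)$ holds, for each $t$, for all small enough $\e>0$, then for some integer $b$ it holds whenever $0<\e\leq t^b$.

\nn
A definable function has finitely many critical values, so an $\RR$-submanifold is transverse to the $M_t$. Its link is thus well defined up to isotopy.

Given positive functions $e_1,\dots,e_a\in\RR$, set
$$\PP=\RR[r_1,\dots,r_a]/(r_i^2-e_i).$$
For $v\in\PP$ and $\omega\in\{\pm1\}^a$, let $v^\omega$ be the smooth function on $X^*$ obtained by putting $r_i=\omega_i\sqrt{e_i}$. For $\omega=\mathbf1=(1,\dots,1)$ we write simply $v$. The trace $\sum_\omega v^\omega$ and the norm $\prod_\omega v^\omega$ belong to $\RR$.

\begin{lemma}\label{approx}
Let $Z$ be an $\RR$-submanifold, with link $K\subset M$. There are positive $e_1,\dots,e_a\in\RR$ and a diffeomorphism of germs $(X^*,Z)\cong(M,K)\times(0,t_0]$, taking $\rho$ to the second coordinate, with the following properties.

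{\rm (i)} For each smooth function $v$ on $M$ and each $\eta>0$, there is $\tilde v\in\PP$ with $\|\tilde v(\cdot,t)-v\|_{C^1}<\eta$ for all small $t$.

{\rm (ii)} If $v$ vanishes on $K$, then $\tilde v$ can be taken in the ideal generated by the equations of $Z$.

{\rm (iii)} The functions $r_i(\cdot,t)$ are bounded in $C^1(M)$.
\end{lemma}

\begin{proof}
Apply Hironaka's theorems \cite{Hi} to the local ring of $X$. They give an ideal, whose only real zero is $0$, such that the real blow-up $\pi:Y\to X$ is a manifold. The set $\pi^{-1}(0)$ is a union of smooth divisors $E_1,\dots,E_a$, which have normal crossings with the smooth strict transform $\tilde Z$ of $Z$, and $\rho$ is locally a monomial times a unit. Embed $Y\subset X\times\R P^N$ in a euclidean space in the usual way. The coordinates on $Y$ belong to $\RR$, and so do suitable equations $q_i=(q_{i1},q_{i2},\dots)$ of $E_i$ and equations $g_1,g_2,\dots$ of $\tilde Z$.

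Put $e_i=\|q_i\|^2$ and let $\hat Y$ be the closure of the image of
$$Y\setminus\pi^{-1}(0)\ni y\longmapsto\big(y,(r_i)_i,(q_i/r_i)_i\big).$$
If $x_i$ is a local equation of $E_i$, then $q_i=x_ic_i$ with $c_i\neq0$. Hence $r_i=|x_i|\,\|c_i\|$ and $q_i/r_i=\operatorname{sign}(x_i)c_i/\|c_i\|$. The map therefore embeds each closed orthant smoothly and separates different orthants. Thus $\hat Y$ is a manifold with corners, the real oriented blow-up of $Y$ along the $E_i$, and its coordinate functions lie in $\PP$.

By a partition of unity, choose a smooth vector field $\nu$ on $\hat Y$ which points inward along every face and is tangent to the preimage of $\tilde Z$. Put $r=\min r_i$. Since $\rho$ is monomial, on $\{0<\rho\leq t_0\}$ we have
$$\nu(\log\rho)\geq c/r,\qquad \|d\log\rho\|\leq C/r,$$
for $t_0$ small and constants $c,C>0$. So the form $d\rho/\nu(\rho)$ is bounded.

From now on restrict $\hat Y$ to the compact set $\{\rho\leq t_0\}$. The flow of $\nu$ defines a submersion $\psi:\hat Y\to M=M_{t_0}$, and $(\psi,\rho)$ is the required diffeomorphism. A unit vector on $M$ has a bounded lift $w$ to $\hat Y$. Its lift tangent to $M_t$ is $w-\nu\cdot w(\rho)/\nu(\rho)$, which is also bounded. Consequently
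$$\|\phi(\cdot,t)\|_{C^1(M)}\leq C\|\phi\|_{C^1(\hat Y)}$$
for every smooth $\phi$ on $\hat Y$, with $C$ independent of $t$. This gives (iii).

For (i), approximate $v\circ\psi$ in $C^1(\hat Y)$ by a polynomial in the coordinates. For (ii), write $v\circ\psi=\sum\phi_ig_i$ with $\phi_i$ smooth, approximate the $\phi_i$, and use (I).
\end{proof}

The conjugates of $\tilde v$ are not controlled, so its norm may have unwanted zeros. The next lemma removes them, at the cost of multiplying the sheets.

\begin{lemma}\label{copies}
Let $u\in\PP$ and $N=2^a$. There is $H\in\PP$ such that $H^\omega>0$ for all $\omega\neq\mathbf1$, and
$$H=(u-\alpha_1)\cdots(u-\alpha_N),$$
where $\alpha_1<\dots<\alpha_N$ are smooth functions on $X^*$ with $\|\alpha_l(\cdot,t)\|_{C^1}\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $b_i=\rho^{c_i}r_i$, with integers $0\ll c_1\ll\dots\ll c_a$. By (D) we may assume $b_{i+1}\leq b_i^2/2$. Define
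$$H_0=u,\qquad H_i=H_{i-1}^2-b_i,\qquad H=H_a.$$
If $\omega_i=-1$, then $H_i^\omega\geq b_i$. The inequality $H_l^\omega\geq b_l$ implies $H^\omega_{l+1}\geq b_l^2-b_{l+1}\geq b_{l+1}$. Hence $H^\omega>0$.

For $\omega=\mathbf1$, the roots of $H$ as a polynomial in $u$ are
$$\pm\sqrt{b_1\pm\sqrt{b_2\pm\cdots\pm\sqrt{b_a}}}\,.$$
By descending induction, the $i$-th radicand lies in $(0,2b_i)$. So the roots are real, distinct and smooth. By (iii) and (D), each real power of $r_i$ has $C^1$ norm bounded by a power of $1/t$. If the $c_i$ increase fast enough, each root is therefore $\pm\sqrt{b_1}$ times a function tending to $1$ in $C^1$, and $\sqrt{b_1}$ tends to $0$ in $C^1$.
\end{proof}

To distinguish between the sheets, we use the fact that on a curve any choice of signs is possible. A \emph{half-branch} is the image of $(0,\tau_0)$ under a non-constant analytic arc $(\R,0)\to(X,0)$.

\begin{lemma}\label{signs}
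Given finitely many half-branches, there are $p,q\in\RR$ with the following properties. The function $p$ is non-negative, and its zeros on $M_t$ are finitely many non-degenerate minima, including the points of the given half-branches. The function $q$ is positive at these points and negative at the other zeros of $p$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the smallest analytic curve germ containing the half-branches, and let $p$ be the sum of the squares of generators of its ideal. The local ring of $\Gamma$ has finite codimension in its normalization, which is a product of rings $\R\{\tau\}$. So it contains every element with components $\pm\tau^{l_i}$, where the $l_i$ are large and of either parity. These elements give all choices of signs on the half-branches of $\Gamma$.
\end{proof}

For small $\e>0$, the function $p-\e q$ is thus negative on $M_t$ exactly on small balls around the chosen points.

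\section{A surgery theorem for weakly isolated singularities}

We treat two cases together. In the case $k=1$, $\xi$ is the trivial real line bundle and its sections are the elements of $\RR$. In the case $k=2$, $\xi\subset X^*\times\C^l$ is the image of a hermitian projector $P$ of rank one with entries in $\RR\otimes\C$. Its sections are the vectors $s$ with entries in $\RR\otimes\C$ such that $Ps=s$.

A section is \emph{regular} if it is transverse to the zero section on $X^*$. Its link is then a co-oriented submanifold $K\subset M$ of codimension $k$.

\nn{\bf Definition.} Let $0\leq j\leq n-k$. A \emph{surgery chart of index $j$} for $s$ is a chart of $M$ with coordinates $(y,z)\in\R^{n-k+1}\times\R^{k-1}$ in which
$$K=\{h=0,\ z=0\},\qquad h=1-y_1^2-\dots-y_j^2.$$
If $k=1$ we require $s$ to have the sign of $h$. If $k=2$ we require $K$ to be co-oriented by $h+iz$.

Let $S=\{z=0\}$, and let $D\subset S$ be the unit disc in the coordinates $y_1,\dots,y_j$. The \emph{surgery} attaches to $\{h\leq0\}\subset S$ a handle in $S$ with core $D$, and replaces $K$, inside the chart, by the new boundary.

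\begin{theorem}\label{surgery}
Let $s$ be a regular section of $\xi$. Let $T$ be an $\RR$-submanifold of codimension $k$, possibly empty, on which $s$ has no zero. Consider a surgery chart for $s$ disjoint from the link of $T$. Then $\xi$ has a regular section $s'$, with no zero on $T$, whose link is the result of the surgery, up to an isotopy preserving the link of $T$. If $k=1$, the region $\{s'\leq0\}$ is $\{s\leq0\}$ with the handle attached.
\end{theorem}

\begin{proof}
Apply Lemma \ref{approx} to $s^{-1}(0)\cup T$.

\nn{\it Step 1: parallel copies of the core.} The map
$$u=(u_1,u_2,\dots)=(\|y\|^2+z^2-4,\ y_{j+2},\dots,y_{n-k+1},\ z)$$
vanishes transversally on a $j$-sphere $\Sigma\subset S$. This sphere is transverse to $K$ in $S$, and $\Sigma\cap\{h\geq0\}$ consists of two discs parallel to $D$.

Extend $u_1$ to $M$ so that it exceeds $1$ outside the ball of radius $3$. Multiply $h$ and the other $u_i$ by a cut-off function equal to $1$ on the ball of radius $4$. Choose close approximations $\tilde u,\tilde h$ with entries in $\PP$. When $k=2$, take $\tilde h$ and $\tilde z$ in the ideal generated by the real components of $s$. When $k=1$, take $\tilde h$ in the ideal generated by $s$.

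Let $H$ be given by Lemma \ref{copies} for $\tilde u_1$, and set
$$d_0=H^2+\sum_{i\geq2}\tilde u_i^2,\qquad
\kappa=\prod_{\omega\neq\mathbf1}d_0^\omega\in\PP,\qquad d=\kappa d_0\in\RR.$$
Then $\kappa>0$. So $W=\{d=0\}\cap M_t$ is the disjoint union of the $N$ spheres
$$\{\tilde u_1=\alpha_l,\ \tilde u_2=\tilde u_3=\dots=0\},$$
and $d$ is non-degenerate in the directions normal to $W$.

Near $\Sigma$, the manifold $\tilde S=\{\tilde z=0\}$ contains $W$ and $K$, and $K$ is defined in it by $\tilde h=0$. The linear interpolation from $(\tilde u,\tilde h)$ to $(u,h)$ keeps all these transversality conditions and keeps $K$ fixed. So, up to an isotopy supported in the chart and preserving $K$, we may identify $\tilde S$ with $S$ near $\Sigma$. Under this identification $W\cap\{\tilde h\geq0\}$ consists of $2N$ parallel copies of $D$.

\nn{\it Step 2: the punctures.} By the curve selection lemma, choose a half-branch in the interior of each of these families of discs except one. Take $p,q$ as in Lemma \ref{signs}, and put $\sigma=p-\rho^bq$ with $b$ large. By (D), $0$ is a regular value of $\sigma|_W$. The set $W\cap\{\sigma\leq0\}$ consists of one small disc in the interior of each of the $2N-1$ chosen discs.

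\nn{\it Step 3: the direction of the perturbation.} We need a section $e$ of $\xi$ and, near $W$, a submanifold $S'\supset W$ of $M_t$ on which $s=h'e$ for a real function $h'$. If $k=1$, take $e=1$, $S'=M_t$ and $h'=s$.

Suppose $k=2$, and put $\zeta=\tilde h+i\tilde z$. We have $\zeta=Bs$ for a real linear map $B:\xi\to\R^2=\C$ with entries in $\PP$. Let $B^*$ be its adjoint, and set
$$A=B^*\operatorname{adj}(BB^*),\qquad c=\det(BB^*)\geq0,$$
where $\operatorname{adj}$ denotes the adjugate matrix. Then $A\zeta=cs$. At the points of $K$ near $\Sigma$ we have $d\zeta=B\,ds$, so there $c>0$ and $A$ preserves orientation.

For $\lambda>0$ define $A_\lambda w=Aw+\lambda\overline\zeta w\,s$. Then
$$A_\lambda\zeta=(c+\lambda|\zeta|^2)s,\qquad
A_\lambda(i\zeta)=A(i\zeta)+\lambda|\zeta|^2\,is.$$
So $A_\lambda$ is an orientation preserving isomorphism wherever $A$ is one. For large $\lambda$ this also holds on any compact set where $\zeta\neq0$. By (D), we may take for $\lambda$ a negative power of $\rho$ such that $A_\lambda$ is invertible near $W$. With $a_1=A_\lambda1$ and $a_2=A_\lambda i$, we get near $W$
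$$c's=\tilde h\,a_1+\tilde z\,a_2,\qquad c'>0.$$

Let $e$ be the trace of $\kappa a_1$, which is a section of $\xi$. Every $\kappa^\omega$ with $\omega\neq\mathbf1$ is divisible by $d_0$. Hence $e=\kappa a_1+O(d_0)$, where $O(d_0)$ denotes a smooth multiple of $d_0$. Thus $(e,a_2)$ is a real frame of $\xi$ near $W$, and
$$s=h'e+z'a_2,\qquad h'=\frac{\tilde h}{c'\kappa}\big(1+O(d_0)\big),\qquad z'=\frac{\tilde z}{c'}+O(d_0).$$
Put $S'=\{z'=0\}$. Near $W$ this is a hypersurface containing $W$ and $K$, and it is tangent to $\tilde S$ along $W$.

\nn{\it Step 4: the perturbation.} Fix $t$ and consider on $M_t$ the section
$$s_\e=s-\frac{\e\sigma}{d+\e^2}\,e.$$
Outside a tubular neighbourhood of $W$ it tends to $s$ in $C^1$ as $\e\to0$. Inside, its zeros lie on $S'$ and are those of
$$\Phi=h'-\frac{\e\sigma}{d+\e^2},\qquad\text{or equivalently of}\qquad \Psi=h'(d+\e^2)-\e\sigma.$$

We claim that these zeros are regular on $S'$ for small $\e$. Take a sequence of zeros with $\e\to0$, converging to a point $x\in W$. A vector field $v$ on $S'$ tangent to $W$ satisfies $|v(d)|\leq Cd$. There are three cases.
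\begin{itemize}
\item If $h'(x)=0$, then $\sigma(x)>0$. Choose $v$ with $v(h')=1$. Then $v(\Phi)=1+O(\e/(d+\e^2))=1+O(h')$, which tends to $1$.
\item If $h'(x)\neq0$ and $\sigma(x)=0$, choose $v$ with $v(\sigma)=1$. Then $v(\Psi)=O(d+\e^2)-\e=\e\,(O(\sigma)-1)\neq0$.
\item If $h'(x)\sigma(x)\neq0$, then $d$ has the order of $\e$. So $h'\nabla d$ has the order of $\sqrt\e$, while the other terms of $\nabla\Psi$ are $O(\e)$.
\end{itemize}
This proves the claim.

The argument is uniform when $h',\sigma,d$ are deformed linearly to functions with the same signs and the same non-degeneracy along their zero sets. To identify the region $\{\Phi\leq0\}$ up to isotopy, we may therefore assume that on a tubular neighbourhood of $W$ in $S'$ the functions $h'$ and $\sigma$ are constant on the fibres, and $d$ is the squared fibre norm. Over a point of $W$ with $h'\leq0$, the region contains the whole fibre. Over a point with $h'>0$, it is the disc
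$$d\leq\e\sigma/h'-\e^2.$$
So the region is $\{h'\leq0\}$ together with thin neighbourhoods of one full disc and of $2N-1$ punctured discs.

A punctured disc is a collar of its boundary in $K$, or is empty if $j=0$. Its neighbourhood can therefore be pushed back into $\{h'\leq0\}$ by an isotopy supported near it. What remains is one handle. As $S'$ is tangent to $\tilde S$ along its core, this is the handle of the given surgery.

Finally, transversality of $s_\e$ on $M_t$ and the absence of zeros on $T$ are definable conditions. By (D), they hold for $0<\e\leq t^{b'}$ with a suitable integer $b'$. The isotopy class of the zero set is constant over this range. Taking $\e=\rho^{b'}$ gives the section $s'$.
\end{proof}

\section{Realization of links and multilinks}

\begin{proof}[Proof of Theorem 1]
If (ii) holds, then the link of $f$ bounds the preimage in $M_t$ of a generic closed ray of $\R^k$. This preimage has trivial normal bundle.

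Conversely, let $L=\partial V$ as in (i). After discarding the closed components of $V$, we may assume that there are none. If $V$ is empty, take $f=(\rho,0,\dots,0)$. Otherwise we argue by induction on $k$, for all $X$ at once.

If $k=1$, then $V$ has a handle decomposition with no handle of index $n$. Start from $s=1$, for which $\{s\leq0\}$ is empty, and attach the handles one at a time by Theorem \ref{surgery}.

Let $k>1$. A tubular neighbourhood $U\cong V\times D^{k-1}$, with corners rounded, has no closed component. By the case $k=1$, there is a germ $f_1$ with a weakly isolated singularity whose link is $\partial U$, after an isotopy. Then $X_1=f_1^{-1}(0)$ has an isolated singularity. Its link $\partial U$ contains a parallel copy $V'$ of $V$, with trivial normal bundle of rank $k-2$. By induction, $\partial V'$ is isotopic in $\partial U$ to the link of a germ $(f_2,\dots,f_k)$ on $X_1$ with a weakly isolated singularity. Extend these functions to $X$ and the isotopy to $M$. The germ $(f_1,\dots,f_k)$ satisfies (ii).
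\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
We first construct the line bundles. Choose a projection of $H_1(M;\Z)$ onto its torsion subgroup $G$. The associated covering of $X^*$ extends to a finite map $\tilde X\to X$ of normal singularities.

For a character $\chi$ of $G$, choose holomorphic functions $g_i$ on $\tilde X$ which are $\chi$-equivariant and have no common zero outside the origin. Choose $g'_l$ in the same way for $\chi^{-1}$. The products $g_ig'_l$ are holomorphic on $X$. The line bundle $\xi_\chi$ spanned by the vector $(g'_l)$ has the projector
$$P_{lm}=\frac{\sum_i(g_ig'_l)\overline{(g_ig'_m)}}{\sum_{i,r}|g_ig'_r|^2},$$
with entries in $\RR\otimes\C$. Its sections are the vectors $(\phi g'_l)_l$, where $\phi$ is a combination of the $g_i$ with coefficients in $\RR\otimes\C$. We identify such a section with $\phi$.

The map $\chi\mapsto c_1(\xi_\chi)$ is an isomorphism onto the torsion of $H^2(M;\Z)$. Let $\chi_n$ correspond to the Poincar\'e dual of $[L_n]$. Since $[L]=0$, we have $\prod\chi_n^n=1$.

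We now construct, by induction on $n$, regular sections $s_n$ of $\xi_{\chi_n}$ whose links are together isotopic to the $L_n$. Indices with $L_n$ empty are skipped. Let $T$ be the union of the zero sets already constructed, and identify its link with $L'=L_1\cup\dots\cup L_{n-1}$.

By Sard's theorem, a generic constant combination $s$ of the $g_i$ is regular and has isolated zeros on $T$. By definability it has no zero on $T$ near $0$. Its link $K$ is homologous to $L_n$ in $M$. So in $M\setminus L'$ the two classes differ by a sum of meridians of $L'$.

We can add a meridian to $K$ as follows. Apply Lemma \ref{signs} to a half-branch in the relevant component of $T$. Let $\ell$ be one of the equations of the curve $\Gamma$ whose derivative along $T\cap M_t$ does not vanish at that half-branch. For large $b$, the function
$$p-\rho^bq+i\ell$$
is regular, and its link is a small meridian. Multiplying $s$ by such functions and their conjugates, we make $K$ non-empty and homologous to $L_n$ in $M\setminus L'$. If $T$ is empty, a surgery of index $0$ makes $K$ non-empty.

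Two non-empty homologous oriented links in a connected oriented $3$-manifold are related by isotopies and oriented band moves. Indeed, band moves merge and split components, and a crossing change is a composition of two band moves. Moreover, by splitting a knot and merging it again one can change its homotopy class by any commutator. A band move is a surgery of index $1$ with $k=2$, so Theorem \ref{surgery} produces $s_n$.

Since $\prod\chi_n^n=1$, the product $F=\prod s_n^n$ belongs to $\RR\otimes\C$. After clearing denominators it is analytic, and its multilink is isotopic to $L$.
\end{proof}

The obstruction in part (b) is of Borel--Haefliger type.

\begin{lemma}\label{parity}
If a link in $M$ is the link of a real analytic subset of $X$, then its class in $(H_1(M;\Z)/\mathrm{torsion})\otimes\Z/2$ is zero.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be a good complex resolution and put $Y_t=\pi^{-1}\{\rho\leq t\}$. The group $H_1(Y_t;\Z)$ is free, and the inclusion of $M$ identifies it with $H_1(M;\Z)/\mathrm{torsion}$. The total transform of the given subset is a real analytic set of dimension $2$. In a triangulation of it, each edge lies on an even number of triangles \cite{BH,Su}. Its intersection with $Y_t$ is therefore a chain modulo $2$ whose boundary is the link.
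\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
Let $f$ be a reduced holomorphic germ on $X$, with link $L_f$. The fibres of $f/|f|:M\setminus L_f\to S^1$ are connected. So the sections of this fibration generate $H_1(M;\Z)$. As $b_1(M)>0$, some section $K$ has non-zero class in the group of Lemma \ref{parity}.

Choose a tubular neighbourhood $S^1\times D^2$ of $K$ on which $f/|f|$ is the first projection. Let $K'$ and $K''$ be the circles $z=\pm1/2$. The function $z^2/(z^2-1/4)$ has degree zero on $\partial D^2$. Its argument, modified near $\partial D^2$, therefore extends by the constant $1$ to a map
$$\gamma:M\setminus(K\cup K'\cup K'')\to S^1$$
which is independent of the $S^1$ coordinate. The product $\gamma f/|f|$ is a submersion, and it is a fibration of the multilink
$$L=L_f+2K-K'-K''.$$

By Lemma \ref{parity} applied to $L_f$, the support of $L$ has class $3[K]\neq0$. This property depends only on the pair $(M,L)$. The lemma thus excludes a realization on any normal surface singularity.
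\end{proof}

\section{A fibration theorem for functions $f_1\overline g_1+f_2\overline g_2$}

This section proves Theorem 3. Write $L=\sum n_jK_j$, where $K_j$ is the link of a complex branch. Let $Y\to X$ be the minimal good resolution of $X$ and these branches, with one blow-up performed if none is needed. Let $E=\bigcup E_i$ be the exceptional curve and $C_j$ the strict transforms. Write
$$D=\sum n_jC_j=D^+-D^-,$$
where $D^+$ and $D^-$ are effective and have no common component.

We use the criterion for fibred plumbing multilinks of \cite{PS}, which extends \cite[Theorem 11.2]{EN}. Since $L$ is fibred, there are integers $m_i$ with
$$\Big(D+\sum m_iE_i\Big)\cdot E_l=0\quad\text{for all }l,$$
and $m_i\neq0$ whenever $E_i$ has positive genus or at least three intersection points with the rest of $E\cup\bigcup C_j$.

Let $E^0$ be the union of the $E_i$ with $m_i=0$. If two of them met, or if one of them had only one intersection point, the equations above would propagate the value $0$ through the whole graph and leave no arrow. So $E^0$ is a disjoint union of rational curves. Each has exactly two intersection points, and the components through them have multiplicities $\mu$ and $-\mu$ with $\mu\neq0$.

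The line bundle of $D+\sum m_iE_i$ has degree zero on each $E_i$ but need not be trivial. This is what obstructs a germ $f\overline g$. We overcome it by taking a high root of this bundle, which is nearly trivial, and composing with a rational map whose Lipschitz constant is small compared with its degree. Barrett and Eremenko \cite{BE} give such maps with the optimal order of growth. The following weaker statement suffices.

\begin{lemma}\label{lip}
For each integer $\delta\geq1$ there are rational maps $\ell_N:\C P^1\to\C P^1$, of arbitrarily large degrees $N\equiv1\pmod\delta$, whose Lipschitz constants for the spherical metric are $o(N)$.
\end{lemma}

\begin{proof}
Let $k=\delta+1$ and $q(z)=z^k$. The spherical derivative of $q$ at a point with $|z|=r$ is $kr^{k-1}(1+r^2)/(1+r^{2k})$. It is at most $k$, with equality only on the unit circle $U$. Choose a rotation $R_1$ such that $R_1U\cap U$ is finite, and a rotation $R_2$ taking $q(R_1U\cap U)$ off $U$. Then $qR_2qR_1q$ has degree $k^3$ and Lipschitz constant less than $k^3$. Take its iterates.
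\end{proof}

\begin{lemma}\label{pencils}
There are effective divisors $\Delta^\pm$, each the sum of $D^\pm$ and a cycle with support $E$, such that $\Delta^+-\Delta^-=D+\sum m_iE_i$. There are also pairs $u^\pm$ of sections of $\OO_Y(-\Delta^\pm)$ which, in local trivializations, have non-zero hermitian product at every point of $E$ and are proportional along $E^0$.
\end{lemma}

\begin{proof}
Choose a cycle $Z^+$ supported on $E$ such that all the numbers $a_i=-(D^++Z^+)\cdot E_i$ are large. Put $Z^-=Z^+-\sum m_iE_i$, so that $-(D^-+Z^-)\cdot E_i=a_i$ as well. By negative definiteness, $Z^+$ and $Z^-$ have positive coefficients.

We take the $a_i$ large enough for two conditions to hold. First, every line bundle on $E$ with degrees at least $a_i$ is globally generated, and both it and its product with the ideal of $E^0$ have $H^1=0$. Second, every line bundle $\mathcal L$ on $Y$ with such degrees satisfies $H^1(Y,\mathcal L(-E))=0$. The latter follows from the vanishing of $H^1$ for line bundles whose degrees on the $E_i$ are at least those of the canonical bundle \cite{La}; compare \cite{CNP}.

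Let $\delta=|\det(E_i\cdot E_l)|$ and let $Z_0$ be the integral cycle with $-Z_0\cdot E_i=\delta a_i$. The line bundles on $E$ with all degrees zero are the $\exp\eta$ with $\eta\in H^1(E,\OO_E)$. So there is a line bundle $A$ on $E$ with $A^\delta\cong\OO(-Z_0)|_E$. Put $A_\eta=A\otimes\exp\eta$, and choose $\eta^\pm$ such that
$$\OO(-D^\pm-Z^\pm)|_E\cong A_{\eta^\pm}.$$
For $N\equiv1\pmod\delta$ set
$$\Delta^\pm=D^\pm+Z^\pm+\frac{N-1}{\delta}Z_0.$$
Then $\OO(-\Delta^\pm)|_E\cong(A_{\eta^\pm/N})^N$, and $\eta^\pm$ do not depend on $N$.

Choose a pair $s_0$ of sections of $A$ with no common zero. The holomorphic family $A_\eta$ is trivial in $\eta$ over $E^0$, because $H^1(E^0,\OO)=0$. By our choice of the $a_i$, the spaces $H^0(E,A_\eta)$ form a vector bundle which surjects onto $H^0(E^0,A)$. So for small $\eta$ the pair $s_0$ extends to pairs $s_\eta$ of sections of $A_\eta$, holomorphic in $\eta$ and equal to $s_0$ on $E^0$. The associated maps $\varphi_\eta:E\to\C P^1$ satisfy
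$$\operatorname{dist}(\varphi_\eta,\varphi_0)\leq C\|\eta\|,\qquad \varphi_\eta=\varphi_0\ \text{ on }E^0.$$

Write $\ell_N$ as a pair of homogeneous polynomials and put $u^\pm=\ell_N(s_{\eta^\pm/N})$. These are pairs of sections of $\OO(-\Delta^\pm)|_E$ without common zeros. The two maps $E\to\C P^1$ that they define agree on $E^0$, and they are everywhere within distance $o(N)\cdot O(1/N)$ of each other. For large $N$, the vectors $u^+$ and $u^-$ are therefore nowhere orthogonal. The vanishing of $H^1(Y,\OO(-\Delta^\pm-E))$ extends them to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Since $X$ is normal, $u^+$ and $u^-$ define pairs $(f_1,f_2)$ and $(g_1,g_2)$ of holomorphic germs on $X$. If $\delta^\pm$ are local equations of $\Delta^\pm$, then near $E$
\begin{equation}\label{local}
F=\delta^+\,\overline{\delta^-}\,U,
\end{equation}
where $U$ is real analytic and nowhere zero. So the multilink of $F$ is $L$.

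Let the $h_l$ generate $\OO_Y(-Z_0)$ and put $\varrho=\sum|h_l|^2$. Locally $\varrho$ is the squared modulus of an equation of $Z_0$, times a positive function. Put $\theta=\arg F$, and let $\lambda$ be either $\log|F|$ or $\log\varrho$. We claim that $(\theta,\lambda)$ is a submersion off $\{F=0\}$ near each point $o\in E$.

Take coordinates at $o$ adapted to the divisor. Let $y=0$ be a component of $E$ through $o$, and put $V=|y|\,\partial/\partial|y|$. By (\ref{local}), as we approach $o$, $V(\theta)$ tends to $0$ and $V(\lambda)$ tends to a positive number. It is therefore enough to find a vector field $R$ such that $R(\lambda)$ is bounded and $R(\theta)$ has a non-zero limit.

Suppose first that $o$ lies on a component $x=0$ of $D+\sum m_iE_i$ with multiplicity $\mu\neq0$, where possibly $x=y$. Take $R=\partial/\partial\arg x$. Then $R(\lambda)\to0$ and $R(\theta)\to\mu$.

Otherwise $o$ lies on a curve $E_i\subset E^0$ and on no other component, so $\theta$ is smooth near $o$. As $u^+$ and $u^-$ are proportional on $E_i$, the quotients $f_1/g_1$ and $f_2/g_2$ restrict to the same meromorphic function on $E_i$, and $\theta|_{E_i}$ is its argument. This function has one zero and one pole, at the two intersection points. In a suitable coordinate $w$ on $E_i$ it equals $w^\mu$, with $\mu\neq0$. Take $R=\partial/\partial\arg w$ in local coordinates $(w,y)$. This proves the claim.

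By compactness of $E$, the claim holds on a whole neighbourhood of $E$. With $\lambda=\log|F|$, it says that $0$ is an isolated critical value. If all $n_j=\pm1$, then (\ref{local}) shows that $F$ is also a submersion along $C_j\setminus E$, so the critical point is isolated.

With $\lambda=\log\varrho$, the claim says that $F/|F|$ is a submersion on each small level of $\varrho$. Near $K_j$, formula (\ref{local}) gives $F/|F|=(z/|z|)^{n_j}t^me^{i\phi}$ in coordinates $(t,z)\in S^1\times D^2$, with $m$ an integer and $\phi$ smooth and real. Replacing $z$ by $ze^{i\phi/n_j}$ gives the normal form of a multilink fibration. Ehresmann's theorem completes the proof.
\end{proof}

\nn{\bf Remark.} If the maximal ideal of $X$ becomes invertible on $Y$, the same proof works with the coordinates of an embedding as the $h_l$. The fibration is then defined on the usual small spheres.

\nn{\bf Example.} Let $M$ be the link of $x^2+y^3+z^{13}=0$, let $K_3$ be the link of $z=0$, and let $K$ be its $(2,1)$-cable. At the two vertices of valence three of the resolution graph, $K$ gives the multiplicities $12$ and $2$, while $K_3$ gives $6$ and $1$. So $K-K_3$ is fibred. By \cite[Proposition 3.1]{NP}, no normal singularity with link $M$ realizes both knots by holomorphic functions. Thus $K-K_3$ is never the link of a germ $f\overline g$ with an isolated critical point. By Theorem 3, it is the link of a germ $f_1\overline g_1+f_2\overline g_2$ with an isolated critical point on every normal singularity with link $M$.

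\section{Open questions}

\noindent 1) Which fibred links in the link of a given $X$ come from a germ with an isolated critical point? Theorem 2 realizes all of them as zero sets, and Theorem 3 gives an isolated critical point for the plumbing links. For $X=\C^2$ this is the problem of \cite{BS}.

\nn 2) Suppose $b_1(M)>0$. Is the condition of Lemma \ref{parity} on the support the only obstruction to realizing a null-homologous multilink by a real analytic germ?

\end{document}
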